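\documentclass[12pt]{article}

\usepackage[hmargin=1.0in,vmargin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\wkl}{{\sf{WKL}}_0}
\newcommand{\rca}{{\sf{RCA}}_0}
\newcommand{\nat}{{\mathbb N}}
\newcommand{\rat}{{\mathbb Q}}
\newcommand{\clo}{\overline}
\newcommand{\spec}{\rightsquigarrow}
\DeclareMathOperator{\ran}{ran}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Reverse Mathematics and Automorphisms\\ of Algebraic Closures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Dorais, Hirst, and Shafer that
extending $F$-automorphisms to an algebraic closure of $F$ has exactly the strength of $\wkl$.
Section \S\ref{sectiontuples} contains the one lemma that is needed, and the whole theorem is proved in
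section \S\ref{sectionmain}. The reversal codes with indeterminates, so that a comparison of coefficients
replaces the independence theory of square roots of primes. In section \S\ref{sectionrigid}, the same idea
gives a short proof that the existence of nontrivial automorphisms is also equivalent to $\wkl$.
Positive characteristic is treated in section \S\ref{sectionchar}.
\end{abstract}

In reverse mathematics, the strength of a theorem is measured by the set existence axioms needed to prove it.
Two subsystems of second order arithmetic appear here. The system $\rca$ has $\Delta^0_1$ comprehension
and $\Sigma^0_1$ induction, and $\wkl$ also asserts that every infinite binary tree has a path.
We use the following standard facts from Simpson's book \cite{simpson}.
\begin{itemize}
\item $\rca$ proves $\Pi^0_1$ induction, the $\Sigma^0_1$ least number principle, and bounded $\Sigma^0_1$
comprehension. It proves that bounded quantifiers preserve the classes $\Sigma^0_1$ and $\Pi^0_1$, and that every infinite
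$\Sigma^0_1$ class of numbers is enumerated by an injection (see section II.3).
\item $\rca$ proves that every countable field has an algebraic closure (Theorem II.9.4).
\item $\wkl$ proves that an infinite tree $T\subseteq\nat^{<\nat}$ has a path if there is a function which, for each $n$,
bounds the $n^{\text{th}}$ entries of the nodes of $T$ (Lemma IV.1.4).
\item Over $\rca$, $\wkl$ is equivalent to the statement that for any injections $f,g:\nat\to\nat$ with disjoint
ranges, some set contains every $f(s)$ and no $g(s)$ (Lemma IV.4.4).
\end{itemize}

The study of fields in these systems was begun by Friedman, Simpson, and Smith \cite{fss} and continued by
Dorais, Hirst, and Shafer \cite{dhs}. Our main purpose is to simplify the proof of the extension theorem,
Theorem 9 of \cite{dhs}. We then treat its companions, Theorems 10 and 35. (Numbers refer to the
May 2013 revision.) No result of \cite{dhs} is assumed, and neither is the uniqueness of algebraic closures.
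All fields are countable, and they have characteristic $0$ except where noted.

\section{Algebraic extensions and finite tuples}\label{sectiontuples}

We begin with the terminology of \cite{dhs}.

\begin{defn}$(\rca)$
An {\sl algebraic extension} of $F$ is a field $K$ equipped with an embedding of $F$, such that each element of $K$ is
a root of the image of a nonzero polynomial over $F$. It is an {\sl algebraic closure} if it is algebraically closed.
An {\sl $F$-embedding} between extensions of $F$ is an embedding that commutes with the two embeddings of $F$.
Given closures $\tau:K\to\clo K$ and $\tau':K'\to\clo{K'}$, a map $\sigma:\clo K\to\clo{K'}$ {\sl extends}
$\varphi:K\to K'$ if $\sigma\circ\tau=\tau'\circ\varphi$.
\end{defn}

We suppress the embeddings from the notation, remembering that for $a\in K$ the assertion $a\in F$ is only $\Sigma^0_1$.
Generated subfields are understood in the same way. The values of the rational expressions in a $\Sigma^0_1$ family of elements of a field
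$\Omega$ form an infinite $\Sigma^0_1$ class. Enumerating it by an injection and pulling back the operations produces a field
with an embedding into $\Omega$. This is the meaning of notation like $F(\alpha)$.
A total map with a $\Sigma^0_1$ graph exists by $\Delta^0_1$ comprehension, so maps may be defined by searches that always succeed.
For example, in an algebraically closed field we can list the roots of a nonzero polynomial by searching for a factorization
into linear factors.

Division of polynomials and finite linear algebra work as usual in $\rca$. If $a$ is a finite tuple of elements
algebraic over $K$, then finitely many monomials in $a$ span $K[a]$. It follows as usual that $K[a]$ is a field
and that algebraicity is transitive. Each algebraic element has a minimal polynomial, by the $\Sigma^0_1$ least number
principle applied to degrees, though there need not be a function that finds it.

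\begin{defn}$(\rca)$
Let $\Omega$ and $\Omega'$ be algebraic closures of $K$, and let $a$ and $b$ be tuples of the same finite length from
$\Omega$ and $\Omega'$ respectively. We write $a\spec b$ if every polynomial over $K$ that vanishes at $a$ also vanishes at $b$.
\end{defn}

This relation is $\Pi^0_1$. For single elements, it says that $b$ is a root of the minimal polynomial of $a$.
The next lemma is textbook algebra; we include the proof to show which induction it uses.

\begin{lemma}\label{finite}$(\rca)$
Let $\Omega$ and $\Omega'$ be algebraic closures of $K$.
\begin{enumerate}
\item If $a\spec b$ and $c$ is any tuple from $\Omega$, then $(a,c)\spec(b,d)$ for some tuple $d$ from $\Omega'$.
\item Every $K$-embedding of $\Omega$ into $\Omega'$ is onto.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), first let $c$ be a single element. Since $a\spec b$, the rule $P(a)\mapsto P(b)$ defines an embedding $h$ of the field $K[a]$
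into $\Omega'$. Let $\mu$ be the minimal polynomial of $c$ over $K[a]$ and let $d$ be a root of $h(\mu)$. If $P(a,c)=0$,
then $\mu$ divides $P(a,X)$, so $h(\mu)$ divides $P(b,X)$ and $P(b,d)=0$.
For a longer tuple $c$, add the entries one at a time. Fix a nonzero polynomial over $K$ that vanishes at all of them.
The entries of $d$ must be among its finitely many roots in $\Omega'$, so the quantifier on $d$ is bounded and $\Pi^0_1$ induction suffices.

For (2), each element of $\Omega'$ is a root of some monic $p\in K[X]$. An embedding $\sigma$ carries the factorization
$p=\prod_j(X-r_j)$ over $\Omega$ to $p=\prod_j(X-\sigma(r_j))$, so that element is some $\sigma(r_j)$.
\end{proof}

\section{Extensions to algebraic closures}\label{sectionmain}

The proof of the extension theorem in \cite{dhs} draws on three separate sources. The forward implication is deduced
from the uniqueness of algebraic closures \cite{fss}. The reversal uses a formalization of Roth's theorem on square roots
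of primes \cite{roth}, followed by a second independence lemma for their products. The assertions about $\rca$ use results of
\cite{fss} on recognizing irreducible polynomials throughout a tower of finite extensions. Later work has followed the same lines.
Sanders \cite{sanders} lifts part of that proof to higher order arithmetic, and Harrison-Trainor, Melnikov, and Miller \cite{hmm}
construct computable extensions in every characteristic by applying Kronecker's splitting algorithms along a tower.

The proof below needs none of these three ingredients. The forward implication is the familiar compactness argument
(compare \cite{fss} and Lemma IV.5.1 of \cite{simpson}). For the assertions about $\rca$ we observe that one minimal polynomial
over $K$ itself decides whether $a\spec b$; the linear form used for this is the classical device of the Galois resolvent.
The reversal keeps the sign coding of \cite{dhs} but applies it to indeterminates. Adjoining a square root of either $t$ or $-t$
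is also how one shows that ordering formally real fields requires $\wkl$ (Theorem IV.4.5 of \cite{simpson}; see also \cite{mn}).

\begin{thm}\label{main}
$(\rca)$ The following are equivalent:
\begin{enumerate}
\item $\wkl$.
\item If $K$ and $K'$ are algebraic extensions of $F$ with algebraic closures $\clo K$ and $\clo{K'}$, then every $F$-isomorphism
$\varphi:K\to K'$ extends to an $F$-isomorphism $\clo K\to\clo{K'}$. In particular, it extends to an $F$-automorphism when $\clo K=\clo{K'}$.
\item If $\clo F$ is an algebraic closure of $F$ and $\alpha\in\clo F$, then every $F$-automorphism of $F(\alpha)$ extends to an
$F$-automorphism of $\clo F$.
\end{enumerate}
Moreover, $\rca$ proves (2) whenever $K$ is a subset of $\clo K$ embedded by inclusion, and proves (3) whenever
$F(\alpha)$ is a subset of $\clo F$ embedded by inclusion.
\end{thm}

\begin{proof}
Item (3) is the case of (2) in which $K=K'=F(\alpha)$ and $\clo K=\clo{K'}=\clo F$. So we must show that (1) implies (2),
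that (3) implies (1), and that the last sentence holds for (2).

To prove that (1) implies (2), regard $\clo{K'}$ as an algebraic closure of $K$ by way of $\varphi$.
By Lemma \ref{finite}(2), it is enough to find a $K$-embedding of $\clo K$ into $\clo{K'}$.
Enumerate $\clo K$ as $a_0,a_1,\dots$. For each $j$, find a nonzero polynomial over $K$ vanishing at $a_j$, and let $R_j$ be
its set of roots in $\clo{K'}$. Let $V_n=R_0\times\dots\times R_{n-1}$. Call an $n$-tuple $b$ {\sl good} if
$(a_0,\dots,a_{n-1})\spec b$. Good $n$-tuples belong to $V_n$, and they exist for every $n$ by Lemma \ref{finite}(1).
If every initial segment of a sequence $b_0,b_1,\dots$ is good, then $a_j\mapsto b_j$ is a $K$-embedding, as we see from the
polynomials $X_j+X_k-X_l$, $X_jX_k-X_l$, and $X_j-c$ for $c\in K$.

Let $T$ consist of those $b\in V_n$, for $n\in\nat$, such that
\[
P(a_0,\dots,a_{n-1})=0\ \to\ P(b)=0
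\]
for all $P\in K[X_0,\dots,X_{n-1}]$ with code less than $n$. Then $T$ is a bounded tree, and it is infinite because it contains the
good tuples. By $\wkl$ it has a path. Every polynomial is eventually tested along the path, so all initial segments of the path are good.

\medskip
To prove that (3) implies (1), let $f$ and $g$ be injections with disjoint ranges. Let $\Omega$ be an algebraic closure of the
rational function field $\rat(i)(x_0,x_1,\dots)$, where $i^2=-1$, and let
\[
F=\rat\bigl(x_s^2,\ x_{f(s)},\ i\,x_{g(s)}\ \big|\ s\in\nat\bigr).
\]
Since $i$ and each $x_s$ are algebraic over $F$, $\Omega$ is an algebraic closure of $F$.

Suppose $i$ is a rational expression in finitely many of these generators. Let $z_n=ix_n$ if $ix_n$ is one of the generators used,
and $z_n=x_n$ otherwise. Because the ranges are disjoint, each generator used has the form $z_n$ or $\pm z_n^2$.
Thus $P(z)=iQ(z)$ for some polynomials $P$ and $Q\ne0$ over $\rat$. The $z_n$ are nonzero scalar multiples of distinct indeterminates, so
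comparing coefficients gives $P=iQ$, which is absurd. Hence $i\notin F$.

Consequently $a+bi\mapsto a-bi$, for $a,b\in F$, is an $F$-automorphism of $F(i)$. Use (3) to extend it to an $F$-automorphism $\sigma$ of $\Omega$.
Then $\sigma$ fixes each $x_{f(s)}$. It fixes $ix_{g(s)}$ and moves $i$, so it moves each $x_{g(s)}$. The set
$\{n\mid\sigma(x_n)=x_n\}$ separates the ranges, and $\wkl$ follows.

\medskip
To prove the last sentence, return to the setting of (2) and suppose $K$ is a subset of $\clo K$. We show that goodness is decidable.
Let $a=(a_0,\dots,a_{n-1})$. Find an integer $s$ for which the linear form $\lambda=\sum_{j<n}s^jX_j$ is one-to-one on $V_n$;
each pair of distinct tuples excludes only finitely many $s$. We can also find the minimal polynomial $\mu$ of $\lambda(a)$ over $K$.
Indeed, take any monic polynomial over $K$ vanishing at $\lambda(a)$, split it into linear factors in $\clo K$, and select the shortest subproduct that
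vanishes at $\lambda(a)$ and has its coefficients in the set $K$. We claim that for $b\in V_n$,
\[
b\text{ is good}\ \leftrightarrow\ \mu(\lambda(b))=0.
\]
The forward direction holds because $\mu(\lambda(a))=0$. Conversely, if $\mu(\lambda(b))=0$, then $\lambda(a)\spec\lambda(b)$, and
Lemma \ref{finite}(1) gives $d$ with $(\lambda(a),a)\spec(\lambda(b),d)$. This $d$ is good, so it lies in $V_n$, and it satisfies
$\lambda(d)=\lambda(b)$. Thus $b=d$, proving the claim.

The set of good tuples therefore exists by $\Delta^0_1$ comprehension. By Lemma \ref{finite}(1), each good tuple can be lengthened
by one entry to a good tuple. Starting from the empty tuple and always taking the least such entry, we obtain the required sequence
$b_0,b_1,\dots$ by primitive recursion.
\end{proof}

The field in this reversal has infinite transcendence degree, while the one in \cite{dhs} is algebraic over $\rat$.
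The theorem places no restriction on transcendence degree, and this freedom is what eliminates the independence lemmas.
It saves still more work in the next section.

\section{Nontrivial automorphisms}\label{sectionrigid}

Metakides and Nerode \cite{mn} built computable field extensions that lack nontrivial computable automorphisms, and
Theorem 10 of \cite{dhs} asserts that finding any nontrivial $F$-automorphism of $\clo F$ requires $\wkl$. Now we cannot choose which element
is moved, so the coding must be repeated for every element. The construction in \cite{dhs} does this with an infinite tower of splitting
fields, primitive elements, and radicals, and argues with bases to keep $\sqrt2$ out of $F$.\footnote{That step needs some repair
as printed. The construction allows the primitive element $v_0=1+\sqrt2$, and it puts $\sqrt p/v_0$ into $F$ for a prime $p$. The square of
this element is $p(3-2\sqrt2)$, so for this choice $\sqrt2\in F$.}

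We will instead arrange, as in Theorem \ref{main}, that any finitely many generators of $F$ lie in a rational function field over $\rat$.
To recognize such fields we use a standard fact about transcendence degree, with a proof by counting that is available in $\rca$.

\begin{lemma}\label{count}$(\rca)$
Let $k$ be a field of any characteristic, and suppose $L=k(z_1,\dots,z_N)$ contains $N\ge1$ elements that are algebraically
independent over $k$. Then $z_1,\dots,z_N$ are algebraically independent over $k$, and every polynomial over $k$ with a root in $L$ has a root in $k$.
\end{lemma}

\begin{proof}
Write the independent elements as $P_j(z)/Q(z)$, where $P_1,\dots,P_N,Q$ have degree at most $c$ and $c\geq 1$. Suppose $G(z)=0$ for a nonzero $G$ of degree $e$.
For $D\ge e$, consider the products of exactly $D$ factors from $P_1,\dots,P_N,Q$, together with the products of $G$ with the monomials of degree at
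most $cD-e$. These polynomials are linearly independent: evaluating a linear relation at $z$ shows that the coefficients of the first family
vanish, and then so do the rest. All of them have degree at most $cD$, so
\[
\binom{D+N}{N}+\binom{cD-e+N}{N}\le\binom{cD+N}{N}.
\]
As polynomials in $D$, the two sides have degree $N$ and leading coefficients $(1+c^N)/N!$ and $c^N/N!$. This is a contradiction for large $D$.

Now let $P(z)/Q(z)$ be a nonzero root of a nonzero polynomial $r=\sum_{j\le d}r_jX^j$ over $k$. Then $\sum_j r_jP^jQ^{d-j}=0$ identically.
The lexicographically leading monomials of $P$ and $Q$ agree, since otherwise the nonzero summands would have distinct leading monomials.
The ratio of the leading coefficients of $P$ and $Q$ is then a root of $r$ in $k$.
\end{proof}

The coding uses the classical Tschirnhaus transformation, in which a polynomial $h$ carries the roots of one equation to the roots of another
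(see Buhler and Reichstein \cite{br}). To each separable polynomial $p$ and each number $n$ we assign a polynomial $q$ of the same degree whose
coefficients are new indeterminates. If $n$ is in the range of $f$, we make $q$ split. If $n$ is in the range of $g$, we make $q$ a
Tschirnhaus transform of $p$.

\begin{thm}\label{rigid}
$(\rca)$ The following are equivalent:
\begin{enumerate}
\item $\wkl$.
\item Every proper algebraic extension $K$ of a field $F$ has at least two $F$-embeddings into any algebraic closure $\clo K$.
\item Let $K$ be an algebraic extension of $F$ in which each irreducible polynomial over $F$ either splits or has no root.
Then each $\alpha\in K$ outside $F$ is moved by some $F$-automorphism of $K$.
\item If $F$ is not algebraically closed, then $\clo F$ has a nontrivial $F$-automorphism.
\end{enumerate}
\end{thm}

\begin{proof}
Assume $\wkl$, let $K$ be an algebraic extension of $F$, and let $\alpha\in K$ lie outside $F$. The minimal polynomial of $\alpha$ over $F$
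has another root $\beta\in\clo K$. By Theorem \ref{main}, the $F$-isomorphism $P(\alpha)\mapsto P(\beta)$ of $F(\alpha)$ onto $F(\beta)$ extends to
an $F$-automorphism $\sigma$ of $\clo K$. Its restriction to $K$ is a second embedding, which proves (2). Under the hypothesis of (3), both $\sigma$ and $\sigma^{-1}$ map
$K$ into $K$, since they send each element to a root of its minimal polynomial. This proves (3).
Each of (2) and (3) yields (4) on taking $K=\clo K=\clo F$, using Lemma \ref{finite}(2) in the first case.

To prove that (4) implies (1), let $f$ and $g$ be injections with disjoint ranges. Let $\Omega$ be an algebraic closure of the rational function
field $B=\rat(t_0,t_1,\dots)$. List as $(p_m,n_m)$, for $m\in\nat$, all pairs in which $n_m\in\nat$ and $p_m\in B[X]$ is monic,
of degree $d_m\ge1$, and without repeated roots. By inserting copies of $(X,0)$, we may assume that $p_m$ involves only those $t_j$ with $j<m$.
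Cut $t_0,t_1,\dots$ into consecutive blocks of lengths $d_0,d_1,\dots$. Then $p_m$ involves only blocks that precede block $m$.

Let $q_m$ be the monic polynomial of degree $d_m$ whose remaining coefficients are the indeterminates of block $m$. List the roots of $p_m$ in $\Omega$ as
$\alpha_{m,j}$ and those of $q_m$ as $\beta_{m,j}$, for $j<d_m$. The $\beta_{m,j}$ generate a field containing block $m$, so they are distinct by Lemma \ref{count}.
By interpolation, find the polynomial $h_m\in\Omega[X]$ of degree less than $d_m$ with $h_m(\alpha_{m,j})=\beta_{m,j}$ for all $j$. Let $F$ be generated over $B$ by
\begin{itemize}
\item the roots of $q_m$, for each $m$ with $n_m\in\ran f$, and
\item the coefficients of $h_m$, for each $m$ with $n_m\in\ran g$.
\end{itemize}
This family of generators is $\Sigma^0_1$, and $\Omega$ is an algebraic closure of $F$.

We claim that $X^2+1$ has no root in $F$. Any $\gamma\in F$ is a rational expression in the indeterminates and generators that belong to indices $m<M$, for some $M\geq 1$.
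For $m<M$, let $z_m$ be the $d_m$-tuple of coefficients of $h_m$ if $n_m\in\ran g$, and the $d_m$-tuple of roots of $q_m$ otherwise. This finite sequence exists by bounded
$\Sigma^0_1$ comprehension. Let $L=\rat(z_0,\dots,z_{M-1})$. We show by $\Sigma^0_1$ induction that $L$ contains the first $M$ blocks.
Suppose it contains the blocks before $m$, so that $p_m\in L[X]$. We need $q_m\in L[X]$. This is clear if $z_m$ lists the roots of $q_m$.
Otherwise $h_m\in L[X]$, and
\[
q_m=\prod_{j<d_m}\bigl(X-h_m(\alpha_{m,j})\bigr)
\]
is the characteristic polynomial of $h_m(C)$, where $C$ is the companion matrix of $p_m$. So again $q_m\in L[X]$.
Thus $L$ is generated by $N=\sum_{m<M}d_m$ elements and contains $N$ indeterminates. Since the ranges are disjoint, $L$ also contains $\gamma$.
By Lemma \ref{count}, $\gamma^2+1\neq0$, as claimed.

By (4), there is a nontrivial $F$-automorphism $\sigma$ of $\Omega$. Fix an element $\alpha$ that it moves, and let $p$ be the minimal polynomial of $\alpha$ over $B$.
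For each $n$, let $m(n)$ be the first index of the pair $(p,n)$, and form the set
\[
S=\{n\mid\sigma\text{ fixes every root of }q_{m(n)}\}.
\]
If $n\in\ran f$, these roots lie in $F$, so $n\in S$. If $n\in\ran g$, then $h=h_{m(n)}$ lies in $F[X]$ and maps the roots of $p$ one-to-one to those of $q_{m(n)}$.
Hence $\sigma(h(\alpha))=h(\sigma(\alpha))\ne h(\alpha)$, and $n\notin S$. So $S$ separates the ranges, and $\wkl$ follows.
\end{proof}

In computable terms, the reversal gives the first part of Corollary 11 of \cite{dhs}, for all computable algebraic closures at once.

\begin{cor}
For any two disjoint computably enumerable sets, there is a computable field $F$, not algebraically closed, such that
every nontrivial $F$-automorphism of every computable algebraic closure of $F$ computes a set separating them.
\end{cor}

\begin{proof}
Construct $F$ as above, with the two sets in place of the ranges. The verification for $S$ requires only that $q_m$ is coprime to its derivative and,
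according to the case, splits over $F$ or is the characteristic polynomial of $h_m(C)$ with $h_m\in F[X]$. These are facts about $F$, so the
verification applies in any algebraic closure. In a computable one, $S$ is computable from $\sigma$.
\end{proof}

\section{Positive characteristic}\label{sectionchar}

The reversal of Theorem 35 of \cite{dhs} needs an analog of Roth's theorem in odd characteristic, and a separate result on cube roots in characteristic $2$.
The construction of section \S\ref{sectionrigid} works over every prime field.

\begin{thm}
$(\rca)$ Let $\ell$ be $0$ or a prime. The following are equivalent:
\begin{enumerate}
\item $\wkl$.
\item If $F$ is an infinite field of characteristic $\ell$, and the algebraic extension $K$ has an element outside $F$ that is separable over $F$, then
there is an $F$-embedding of $K$ into $\clo K$ other than the given one.
\end{enumerate}
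\end{thm}

\begin{proof}
Theorem \ref{rigid} covers $\ell=0$, so let $\ell$ be prime. Lemma \ref{finite} and the tree argument of Theorem \ref{main} apply to infinite fields of any characteristic.
The minimal polynomial of a separable element outside $F$ has a second root, so (1) implies (2) as in Theorem \ref{rigid}.

For the reversal, construct $B$, $F$, and $\Omega$ as in Theorem \ref{rigid}, with the field $k$ of $\ell$ elements in place of $\rat$. The separable polynomial $X^\ell-X+1$ has no
root in $k$, so the argument given for $X^2+1$ shows that it has none in $F$. Applying (2) with $K=\clo K=\Omega$, we obtain an $F$-embedding $\sigma$ that moves some $\alpha$.
Write the minimal polynomial of $\alpha$ over $B$ as $p(X^{\ell^e})$ with $e$ as large as possible. Then $p$ is irreducible with nonzero derivative, so it has no repeated roots.
Its root $\alpha^{\ell^e}$ is moved by $\sigma$, because taking $\ell^{\text{th}}$ powers is one-to-one. The set $S$ defined from $p$ separates the ranges as before.
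\end{proof}

\end{document}
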